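\documentclass[twoside]{article}
\usepackage{amssymb,amsmath,array}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Status of PDF sets with approximate splitting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We quantify one way in which sets of parton distribution functions (PDFs) become obsolete: the use of splitting functions reconstructed from $n$ Mellin moments. Given the known pole structure and a bound on one norm, we find the optimal reconstruction and its exact worst-case error. At fixed $x$ this falls like $\rho(x)^n$, up to a power of $n$, where $\rho(x)$ is explicit and tends to $1-1/(2L)$ at small $x$ for $L$ loops. No finite set of endpoint constraints improves this rate.
\end{abstract}

\section{Status of approximate PDFs}

When PDFs are taken to a new order in $\alpha_S$, the first sets tend to appear before the splitting functions of that order are known. They rely on a few Mellin moments instead, and when more moments or the exact functions arrive one has to decide how far these sets can still be trusted. Thorne, Martin, Stirling and Watt~\cite{status} gave verdicts on the MRST sets, based on experience and direct comparison. Here we show that, for the error due to missing moments, the question has an exact answer. We obtain the full range of predictions which $n$ moments allow, the rate at which it shrinks, and the consequences for evolved PDFs.

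\subsection{Previous approximate sets}

The {\bf MRST2001} and {\bf MRST2002} NNLO sets~\cite{mrst} used three-loop splitting functions estimated from a handful of moments and the known small-$x$ limits~\cite{nv}. The uncertainty of these estimates was taken from the spread of trial functions, and the exact results~\cite{mvv} were adopted in {\bf MRST2004}. All three sets were declared obsolete in~\cite{status} because of their simplified heavy flavour thresholds. The error from the moments themselves was not quantified there.

The {\bf MSHT20aN$^3$LO}~\cite{msht} and {\bf NNPDF4.0 aN$^3$LO}~\cite{nnpdf} sets repeated the procedure at four loops. Their evolution agrees closely for $x>10^{-3}$~\cite{bench}. The most refined singlet approximations use the even moments up to $N=22$, with error bands again set by trial functions~\cite{fhmpv}.

The {\bf exact four-loop} splitting functions have now been calculated~\cite{ns4,s4}. The singlet functions lie within the latest bands~\cite{s4}, whereas one non-singlet function lies slightly outside its 2017 band at small $x$~\cite{mv}. Such comparisons are only possible after the event. We know of no previous error bound or convergence rate which uses the analytic structure of the splitting functions.

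Some general methods are relevant. The problem is a Hausdorff moment problem~\cite{talenti}, but with logarithmic singularities at both ends. Conformal maps give optimal reconstructions from Taylor coefficients~\cite{cd}, and are combined with a norm bound in the study of form factors~\cite{bgl}. The passage from an orthogonal expansion to an exact error interval is due to Golomb and Weinberger~\cite{gw}. We use these ideas. What is new is the transformation which turns the moments of a splitting function into Taylor coefficients in a disc, and the resulting series and rates.

\subsection{Optimal splitting functions}

We put $\omega=N-2$ and write an $L$-loop splitting function as
\[
F(\omega)=\int_0^1 dx\,x^{\omega+1}P(x).
\]
The first $n$ even moments are $F(0),F(2),\dots,F(2n-2)$. Let $p=2L-1$. We assume that $F$ is real on the real axis, meromorphic, and for some $C$ and $r\ge0$ obeys
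\begin{equation}\label{class}
|F(\omega)|\le C\,\frac{(1+|\omega|)^r}{d(\omega)^p},\qquad
d(\omega)=\min\{1,|\omega+1|,|\omega+2|,\dots\}.
\end{equation}
Thus its poles lie at the negative integers and have order at most $p$.

This holds for the even-$N$ splitting functions through four loops~\cite{mvv,ns4,s4}. They consist of harmonic polylogarithms of weight at most $p-1$, with denominators $x$ and $1\pm x$, and their small-$x$ expansions start no earlier than $1/x$. A harmonic sum is the transform of a series in $x^j\ln^kx$ whose coefficients grow at most like a power of $\ln j$. Integrating term by term, with one subtraction, bounds it by a power of $\ln|\omega|$ away from the integers (such pole expansions are discussed in~\cite{vel}). Hence any $r>0$ will do through three loops. At four loops there are prefactors growing at most like $N^2$~\cite{s4}, and any $r>2$ will do. Beyond four loops (\ref{class}) is an assumption.

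We define
\begin{gather}
V=2p+1,\qquad q=\frac{p}{p+1},\qquad \kappa=\sqrt2\,(V/2)^{V/2},\nonumber\\
m(\omega)=\omega\,\kappa^\omega\,\frac{\Gamma(1+\omega)^p\,\Gamma(\omega/2)}{\Gamma(V\omega/2)},\qquad
\tilde F=\frac{F-F(0)}{m},\qquad \Psi=\frac{\tilde F}{\sin(\pi\omega/2)}.\label{m}
\end{gather}
Finitely many moments cannot fix a function without some limit on its size. We measure this by
\begin{equation}\label{norm}
\|F\|^2=\sum_{j\ge1}j\Big(\Res_{\omega=2j}\Psi\Big)^2+\sum_{k\ge1}k\Big(\Res_{\omega=-2k/V}\Psi\Big)^2 .
\end{equation}
This is a weighted sum of squares of values of $F-F(0)$, or of its leading pole coefficients, at real points. We show below that it is finite whenever $r<p/2$, and so in all the cases above. By a {\it kernel} we mean any $F$ which obeys (\ref{class}) and has finite norm.

The reconstruction is
\begin{equation}\label{Fn}
F_n(\omega)=F(0)+\sum_{l=1}^{n-1}c_lB_l(\omega),
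\end{equation}
where
\begin{multline}\label{B}
B_l(\omega)=-\pi V l\,q^l\,(\kappa q^p)^\omega\,
\frac{(-\omega/2)_l\,\Gamma(1+\omega)^p}{\Gamma(l+1+p\omega)}\\
\times{}_2F_1\Big(\frac{V\omega}2,\,l-\frac\omega2;\,l+1+p\omega;\,q^2\Big).
\end{multline}
The Pochhammer symbol $(-\omega/2)_l$ makes $B_l$ vanish at the first $l$ moments, while $B_l(2l)\ne0$. The $c_l$ are therefore fixed one at a time by matching the known moments.

We consider two types of prediction $O[F]$. The first is a coefficient of $x^{-1}\ln^kx$ in $P$, with $0\le k<p$. The second is the contribution $x^2(P\otimes f)(x)$ to the evolution of a PDF $f$ at fixed $0<x<1$. For some $\omega_0>0$ and $a\ge0$, the transform $\hat f$ is taken to be analytic and $O(\omega^{-a})$ in every sector $|\arg(\omega-\omega_0)|\le\pi-\epsilon$. For lower bounds we also require $\hat f\sim c\,\omega^{-a}$ there, with $c\ne0$. Sums of terms $x^\lambda(1-x)^\eta$ with $\eta>-1$ have this form. So does $\delta(1-x)$, which gives $P(x)$ itself, with $a=0$.

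Our first result is the {\bf exact range} of predictions. The values of $O[F]$, over all kernels with the given $n$ moments and $\|F\|\le M$, fill precisely the interval
\begin{equation}\label{range}
O[F_n]\pm\Big(M^2-\sum_{l<n}l\,c_l^2\Big)^{1/2}E_n,\qquad
E_n^2=\sum_{l\ge n}\frac{O[B_l]^2}{l}.
\end{equation}
(No such kernel exists if the bracket is negative.) Since $F_n$ gives the midpoint, no method has a smaller worst-case error. This holds for every $n$, and $F_n$ does not depend on $M$ or on the prediction.

The second result is the {\bf rate of convergence}. As $n\to\infty$,
\begin{align}
E_n&\asymp n^{L-a}\,\rho(x)^n&&\text{for }x^2(P\otimes f)(x),\label{rate}\\
E_n&\asymp n^{p}\,(\ln n)^{p-1-k}\Big(1-\frac1{2L}\Big)^n&&\text{for the coefficient of }x^{-1}\ln^kx.\label{bfkl}
\end{align}
Here $\asymp$ means that the ratio of the two sides lies between positive constants, which may depend on $L$, $x$ and $f$. The function $\rho(x)<1$ is given in terms of an angle $0<\theta<\pi$ by
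\begin{equation}\label{rho}
\begin{split}
q\Big(\rho+\frac1\rho\Big)&=(1+q^2)\cos\theta+(1-q^2)\sin\theta\,\cot\frac{\pi-\theta}{V},\\
x^2&=\frac1\rho\left(\frac{q^2+\rho^2-2q\rho\cos\theta}{1+q^2\rho^2-2q\rho\cos\theta}\right)^{V/2}.
\end{split}
\end{equation}
It tends to $q=1-1/(2L)$ as $x\to0$ and to $1$ as $x\to1$. Some four-loop values are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$\theta$ & $60^\circ$ & $30^\circ$ & $10^\circ$ & $3^\circ$ & $1^\circ$ & $\to0$\\
$x$ & $0.52$ & $0.20$ & $0.025$ & $8\times10^{-4}$ & $7\times10^{-6}$ & $\to0$\\ \hline
$\rho$ & $0.45$ & $0.50$ & $0.63$ & $0.75$ & $0.82$ & $7/8$\\
$\ln10/\ln(1/\rho)$ & $2.9$ & $3.3$ & $5.0$ & $8.1$ & $11.6$ & $17.2$
\end{tabular}
\caption{Rounded values of (\ref{rho}) for $L=4$. The last row is the number of further moments needed, at large $n$, to reduce the error tenfold.}\label{tab}
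\end{table}

These results are derived in the next two subsections. We then show that the same $\rho(x)$ applies when endpoint information is added, and when the evolution equations are solved exactly.

\subsection{Expansion of the splitting functions}

The {\bf factor $m$} is chosen to remove the multiple poles. It has poles of order exactly $p$ at the negative integers. Its zeros are simple, and lie at $\omega=0$ and at $\omega=-2k/V$ with $k\ge1$ not a multiple of $V$. Hence $\Psi$ has at most simple poles, at $\omega=2j$ $(j\ge1)$ and $\omega=-2k/V$ $(k\ge0)$.

Stirling's formula gives $m\sim{\rm const}\times\omega^{1+p/2}$ for $|\arg\omega|\le\pi-\epsilon$. In the left half-plane the reflection formula gives the same power, multiplied by
\[
\frac{\sin(\pi V\omega/2)}{\sin^p(\pi\omega)\,\sin(\pi\omega/2)},
\]
in which the exponential growth cancels because $V/2=p+1/2$. Thus $|m|\asymp(1+|\omega|)^{1+p/2}$ at any fixed distance from the points $-k/V$, $k\ge0$. Integration round small circles shows that the residues of $\Psi$ are $O(|\omega|^{r-1-p/2})$. The norm (\ref{norm}) is therefore finite for $r<p/2$, as claimed.

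For $u\notin[0,\infty)$ we now set
\begin{equation}\label{S}
S(u)=\frac1{2\pi i}\int_{{\rm Re}\,\omega=1}d\omega\,\Psi(\omega)\,(-u)^{-\omega/2}.
\end{equation}
Closing the contour to the right or to the left gives
\begin{align}
S(u)&=-\frac2\pi\sum_{j\ge1}\tilde F(2j)\,u^{-j}&&(|u|>1),\label{out}\\
S(u)&=\sum_{k\ge0}\xi^k\Res_{\omega=-2k/V}\Psi,\qquad \xi=(-u)^{1/V}&&(|u|<1).\label{in}
\end{align}
So $S$ is analytic on the sphere cut along $[0,1]$, and the series (\ref{in}) is analytic in the whole disc $|\xi|<1$. From (\ref{S}), the discontinuity $[S(u+i0)-S(u-i0)]/2i$ at $u=e^{-2\tau}$ is the inverse Laplace transform $\tilde P(\tau)$ of $\tilde F$. This is a distribution on $\tau\ge0$, smooth for $\tau>0$. Equivalently, $S$ is the Cauchy transform $\pi^{-1}\int_0^1dv\,\tilde P/(v-u)$, with $v=e^{-2\tau}$.

The {\bf conformal map} which joins the two series is $u=R(\zeta)$, where
\begin{equation}\label{R}
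R(\zeta)=-\frac1\zeta\left(\frac{q-\zeta}{1-q\zeta}\right)^V,\qquad
\frac{\zeta R'}{R}=\frac{q\,(1+\zeta)^2}{(\zeta-q)(1-q\zeta)} .
\end{equation}
The second equation uses $V(1-q)=1+q$. It shows that the only critical values of $R$ are $0$, $1$ and $\infty$. On the unit circle $|R|=1$. Inside it $R$ has one simple pole, at $0$, and one zero of order $V$, at $q$. It maps $(-1,0)$ monotonically onto $(1,\infty)$, and $(0,q)$ onto $(-\infty,0)$.

There are two useful inverses. The branch $Y(u)$ with $Y(\infty)=0$ is analytic and one-to-one on the sphere cut along $[0,1]$, and tends to $-1$ as $u\to1$. For the second, note that each component of $\{|R|<1\}$ in the unit disc contains a zero of $R$, so there is only one, $\Omega$. It is a $V$-fold covering of $|u|<1$, branched only at $q$. Hence there is a conformal map $Z$ of $|\xi|<1$ onto $\Omega$ with
\[
R(Z(\xi))=-\xi^V,\qquad Z(0)=q,\qquad Z'(0)<0 .
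\]
For $-1<u<0$ both $Y(u)$ and $Z((-u)^{1/V})$ lie in $(0,q)$ and are mapped to $u$. They therefore agree throughout the cut disc $|u|<1$.

Similarly, each component of $\{|R|>1\}$ in the disc contains a pole, so this set is the image of $|u|>1$ under $Y$. Points of the open disc with $|R|=1$ are not critical. They are thus limit points of this set, and equal $Y(u)$ with $|u|=1$, $u\ne1$. Also $|Y|<1$ everywhere, by the maximum principle. Hence the unit disc is the union of $\Omega$ and the image of $Y$, and on the overlap $Y(u)=Z((-u)^{1/V})$.

It follows that $S(u)$ at $\zeta=Y(u)$, together with the series (\ref{in}) at $\zeta=Z(\xi)$, defines a single function
\[
h(\zeta)=\sum_{l\ge1}c_l\zeta^l
\]
which is analytic in the whole unit disc. The area integral of $|h'|^2$ is invariant under conformal maps, and the curve $|R|=1$ has no area. Evaluating the integral once in $\zeta$, and once from (\ref{out}) and (\ref{in}), gives
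\begin{equation}\label{parseval}
\sum_{l\ge1}l\,c_l^2=\|F\|^2 .
\end{equation}

On the upper edge of the cut $Y$ takes the value
\begin{equation}\label{z}
z=Y(x^2+i0)=Z\big(x^{2/V}e^{-i\pi/V}\big)=\rho\,e^{i\theta}.
\end{equation}
Since $Z$ is one-to-one and real on the real axis, with $Z'(0)<0$, we have $0<\theta<\pi$. Let $-\psi$ be the argument of $(q-z)/(1-qz)$, with $0<\psi<\pi$. Following $\arg(-R)$ from the negative $u$ axis to the cut gives $V\psi+\theta=\pi$. Writing $\cot\psi$ in terms of $\rho$ and $\theta$ gives the first line of (\ref{rho}), and $|R(z)|=x^2$ gives the second. As $x$ goes from $0$ to $1$, $z$ runs from $q$ to $-1$. Each $\theta$ occurs exactly once, because it determines $\rho$ and $x$.

The {\bf basis functions} are the kernels for which $h=\zeta^l$. The function $Y^l$ is bounded and vanishes at infinity, so it is the Cauchy transform of ${\rm Im}\,z^l$. We write $Z(\xi)^l=\sum_kz_{lk}\xi^k$, where $\sum_kz_{lk}^2\le1$ because $|Z|<1$. The Laplace transform of ${\rm Im}\,z^l$, with $x=e^{-\tau}$, is then
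\begin{equation}\label{e}
e_l(\omega)=-\sum_{k\ge1}\frac{z_{lk}\sin(\pi k/V)}{\omega+2k/V}.
\end{equation}
By the Cauchy--Schwarz inequality this is bounded, uniformly in $l$, at any fixed distance from its poles. These poles are cancelled by the zeros of $m$. By the maximum principle $m\,e_l$ therefore obeys (\ref{class}), with $r=1+p/2$ and $C$ independent of $l$. It has $h=\zeta^l$. We also note that $e_l(2j)=0$ for $1\le j<l$, by (\ref{out}).

Inverting (\ref{S}) gives, for any kernel and $0<{\rm Re}\,\omega<2$,
\begin{equation}\label{inv}
\tilde F(\omega)=\frac12\sin\frac{\pi\omega}2\int_0^\infty dw\,w^{\omega/2-1}\,h\big(Y(-w)\big).
\end{equation}
For $h=\zeta^l$, an integration by parts turns this into
\[
e_l(\omega)=\frac l\omega\,\sin\frac{\pi\omega}2\int_0^qd\zeta\,\zeta^{\,l-1-\omega/2}\left(\frac{q-\zeta}{1-q\zeta}\right)^{V\omega/2}.
\]
This is Euler's integral for ${}_2F_1$, and it shows that $m\,e_l=B_l$.

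As $l\to\infty$ the hypergeometric series in (\ref{B}) tends to $(1-q^2)^{-V\omega/2}$, by dominated convergence. Hence, uniformly on compact sets of $\omega$,
\begin{equation}\label{Basy}
\frac{B_l(\omega)}{\Gamma(1+\omega)^p}=q^l\,l^{-V\omega/2}\left[-\frac{\pi V(\kappa q^p)^\omega(1-q^2)^{-V\omega/2}}{\Gamma(-\omega/2)}+o(1)\right].
\end{equation}
Since $0<Y(-w)<\min(q,C/w)$, the series for $h$ may be integrated term by term in (\ref{inv}). This gives
\begin{equation}\label{series}
F(\omega)=F(0)+\sum_{l\ge1}c_lB_l(\omega)
\end{equation}
in the strip. By (\ref{parseval}) and (\ref{Basy}) the series, divided by $\Gamma(1+\omega)^p$, converges uniformly on compact sets, so (\ref{series}) holds for all $\omega$. In particular, these $c_l$ are the coefficients in (\ref{Fn}).

The coefficient of $x^{-1}\ln^kx$ is proportional to that of $(\omega+1)^{-k-1}$, and may be taken term by term in (\ref{series}). The bracket in (\ref{Basy}) has a non-zero limit at $\omega=-1$. Expanding about this point gives $|O[B_l]|\asymp q^l\,l^{V/2}(\ln l)^{p-1-k}$ at large $l$, and (\ref{bfkl}) follows.

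\subsection{Convergence at fixed $x$}

Let $g(\omega)$ be real on the real axis, and analytic and $O(\omega^\sigma)$ in the sectors described above. With $t=\ln(1/x)$ we consider
\[
I=\frac1{2\pi i}\int d\omega\,e^{\omega t}\,\tilde F(\omega)\,g(\omega),
\]
and write $I_l$ for the case $\tilde F=e_l$. We will show that
\begin{equation}\label{upper}
I=\sum_{l\ge1}c_lI_l,\qquad |I_l|\le C\,l^\sigma\rho^l ,
\end{equation}
where $C$ depends on $g$ only through its bound in one sector. If in addition $g\sim c\,\omega^\sigma$ with $c\neq0$, then
\begin{equation}\label{asy}
I_l=l^\sigma\big[\,{\rm Im}(Kz^l)+o(\rho^l)\big]
\end{equation}
for some complex $K\ne0$.

We choose an integer $j\ge0$ with $\beta=j-\sigma\ge2$, and let $G(T)$ be the inverse Laplace transform of $g/\omega^j$. Rotating the contour onto the edges of a sector shows that $G$ is analytic for ${\rm Re}\,T>0$. In closed subsectors of this half-plane it is $O(|T|^{\beta-1})$ as $T\to0$, and under the additional assumption $G\sim c\,T^{\beta-1}/\Gamma(\beta)$.

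Now $I$ is the $j$th derivative in $t$ of the convolution of $\tilde P$ with $G$. Since $\tilde P$ is the discontinuity of $S$,
\[
I=\frac{\partial^j}{\partial t^j}\,\frac1{2i}\int dT\,S\big(e^{2T-2t}\big)\,G(T),
\]
where the contour leaves $T=0$ just above the real axis, passes round $T=t$ and returns below. We hold this contour fixed, so that the derivatives act only on $S$. Changing variable to $\zeta$ gives
\begin{equation}\label{contour}
I=\frac1{2i}\int_z^{\bar z}dT\;G(T)\,(\nu\,\zeta\partial_\zeta)^jh(\zeta),\qquad
T=\frac12\ln\frac{R(\zeta)}{x^2},\qquad \nu=-\frac{2R}{\zeta R'} .
\end{equation}
The path crosses the negative $\zeta$ axis, on which $T$ is real. By (\ref{R}), $\nu$ is analytic in the disc and $\nu(z)\ne0$.

The path may be deformed within the region
\[
W=\{\zeta:\ |\zeta|<1,\ \ 0<\arg\zeta<2\pi,\ \ |R(\zeta)|>x^2\},
\]
where ${\rm Re}\,T>0$. The identity
\[
\left|\frac{q-\zeta}{1-q\zeta}\right|^2=1-\frac{(1-q^2)(1-|\zeta|^2)}{|1-q\zeta|^2}
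\]
shows that, on each circle about the origin, $|R|$ has a positive angular derivative for $0<\arg\zeta<\pi$. Also $|R|>1$ on the negative axis. So $W$ meets each circle in one arc centred on that axis, and is simply connected. In particular it contains the arc of $|\zeta|=\rho$ from $z$ to $\bar z$ through $-\rho$, along which ${\rm Re}\,T$ starts with positive slope.

Both properties survive a small inward tilt. We therefore take the path
\[
\zeta=z\,e^{(i-\eta)s},\qquad 0\le s\le\pi-\theta,
\]
with small $\eta>0$, followed by its mirror image. On it $T$ stays in a closed subsector of the right half-plane, and $T=\lambda s+O(s^2)$ with ${\rm Re}\,\lambda>0$. The series for $h$ and its derivatives converge uniformly on the path, which gives the first part of (\ref{upper}).

For $h=\zeta^l$ the two halves of the path combine into the imaginary part of the integral over the first half. There
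\[
(\nu\,\zeta\partial_\zeta)^j\zeta^l=z^l\,e^{(i-\eta)ls}\,\big[(l\nu)^j+O(l^{j-1})\big].
\]
Hence $|I_l|\le C\,l^j\rho^l\int_0^\infty ds\,s^{\beta-1}e^{-\eta ls}$, which is the second part of (\ref{upper}). Rescaling $s$ by $1/l$ and using dominated convergence gives (\ref{asy}), with $K=c\,\nu(z)^j\lambda^\beta(\eta-i)^{-\beta}$.

To apply this we take $g=m\hat f$, so that $\sigma=1+p/2-a$ and
\[
x^2(P\otimes f)(x)=F(0)\,x^2f(x)+I,\qquad O[B_l]=I_l .
\]
The upper bound in (\ref{rate}) follows from (\ref{upper}), since $\sigma-1/2=L-a$. For the lower bound we use $0<\theta<\pi$. Of two consecutive values of $l$, at least one then has $|{\rm Im}(Kz^l)|$ above a fixed positive multiple of $\rho^l$, and (\ref{asy}) completes the proof of (\ref{rate}).

For both types of prediction we now have
\[
O[F]-O[F_n]=\sum_{l\ge n}c_l\,O[B_l].
\]
By (\ref{parseval}) and the Cauchy--Schwarz inequality, $O[F]$ lies in the interval (\ref{range}). Conversely, take $c_l$ proportional to $O[B_l]/l$ for $l\ge n$. These coefficients fall geometrically and the $B_l$ obey (\ref{class}) uniformly, so (\ref{series}) defines a kernel with the given moments. Varying the constant of proportionality produces every point of the interval. This proves (\ref{range}).

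\subsection{Endpoint constraints and evolved sets}

Practical approximations also use {\bf endpoint information}. Suppose that, for some fixed $J\ge1$, we know every term $x^j\ln^kx$ of $x^2P$ with $j<J$, and the whole large-$N$ expansion down to $N^{-J}$. This can change the power of $n$ in (\ref{rate}), but it cannot change $\rho(x)$. To see this, consider
\[
D_l(\omega)=w(\omega)\,e_l(\omega+2J),\qquad
w(\omega)=\kappa^\omega\,\frac{\Gamma(\omega+J)^p\,\Gamma(\omega/2+J)}{\Gamma(V\omega/2+VJ)} .
\]
The zeros of $w$ cancel the poles in (\ref{e}), so $D_l$ has poles only at the integers $\omega\le-J$, of order at most $p$. The estimate used for $m$ shows that $D_l=O(|\omega|^{-p(J+1/2)})$ away from these poles, uniformly in $l$. Hence $D_l$ contributes to none of the known endpoint terms, and $\|D_l\|\le C_J$. For $l\ge n+J$ its first $n$ moments vanish.

We apply (\ref{asy}) with $g(\omega)=(w\hat f)(\omega-2J)$. For large $n$, one of the choices $l=n+J$ and $l=n+J+1$ gives
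\begin{equation}\label{end}
|O[D_l]|\ge c'\,n^{-a-p(J+1/2)}\rho(x)^n,\qquad c'>0 .
\end{equation}
Now let $F$ be any kernel with $\|F\|\le M/2$. The two kernels $F\pm MD_l/(2C_J)$ have norm at most $M$, and share its moments and endpoint terms. Their predictions differ by $M|O[D_l]|/C_J$, so no method can guarantee a faster exponential rate.

Finally we turn to {\bf evolved PDFs}. Consider two sets evolved exactly from $Q_0$ up to $Q$, at fixed flavour number, with the same coupling and the same input $\hat f_0=O(\omega^{-a})$. Their splitting functions agree below $L$ loops. At $L$ loops they differ by a matrix $\Delta$, whose entries have norm at most $M$ and vanish at the first $n$ moments. We suppose that both complete evolution matrices have the usual $\overline{\rm MS}$ form
\[
-\,{\rm diag}(A_q,A_g)\ln\omega+O(1),\qquad A_q,A_g\ge0,
\]
in each sector, with bounds independent of $n$. By Gronwall's inequality the evolution operators $U$ and $U'$ are then analytic and bounded in each sector. The exact difference between the sets is
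\[
\hat f(Q)-\hat f'(Q)=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\Big(\frac{\alpha_S}{4\pi}\Big)^L\,U'(Q,\mu)\,\Delta\,U(\mu,Q_0)\,\hat f_0 .
\]
Each entry of $\Delta$ thus multiplies a function which is $O(\omega^{-a})$ in each sector. From (\ref{parseval}) and (\ref{upper}), for each parton,
\begin{equation}\label{pdf}
|f(x,Q)-f'(x,Q)|\le C\,M\,n^{L-a}\rho(x)^n ,
\end{equation}
to all orders in $\Delta$ and with $C$ independent of $n$.

The rate in (\ref{pdf}) is already attained in the non-singlet sector. There the evolution kernel is $-A_q\ln\omega+{\rm const}+o(1)$, so an input which behaves as a power of $\omega$ still does so at $Q$. Adding $\varepsilon D_l$ to the $L$-loop kernel multiplies $\hat f(Q)$ by $\exp(b\,\varepsilon D_l)$, where $b=\int(\alpha_S/4\pi)^Ld\ln\mu^2$. By (\ref{end}) the term linear in $\varepsilon$ is at least $\varepsilon\rho^n$ times a power of $n$. The remainder is $\varepsilon^2D_l$ times a function bounded in each sector uniformly in $l$, and so contributes at most $C\varepsilon^2n^L\rho^n$. Taking $\varepsilon$ to be a large enough inverse power of $n$, the two evolved sets differ by at least $\rho(x)^n$ times a power of $n$.

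\section{Conclusions}

Through four loops the exact splitting functions are now available and should be used. The aN$^3$LO sets stand to them as the MRST2001 and MRST2002 NNLO sets stood to the three-loop results in 2004. For this source of error, the judgement of whether such a set is obsolete can be replaced by a bound. Equation (\ref{range}) gives the exact range allowed by $n$ moments, and (\ref{pdf}) limits the distance between an approximate set and its exact successor. The error falls geometrically at every $x$, at the rate (\ref{rho}), and no finite number of endpoint terms improves that rate. At small $x$ the gain per moment is only a factor $5/6$ at three loops and $7/8$ at four, and it will be $9/10$ at five if (\ref{class}) continues to hold. For the small-$x$ coefficients the prefactor matters too. The expression $n^7(7/8)^n$ does not start to fall until $n\approx52$, which suggests calculating these coefficients directly.

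There are limits to what has been shown. We have performed no fit, and have not evaluated $E_n$ numerically. The results concern evolution from a given input, and do not cover refitting or the treatment of heavy flavours. A numerical error band needs a value of $M$, which the moments can only bound from below. The function $F_n$ need not have the correct large-$x$ form, so it is suited to the term linear in the highest-order kernel, whereas (\ref{pdf}) applies to any approximation which does have that form. Lastly, optimality refers to the information in (\ref{class}) and (\ref{norm}). Methods which use further structure may do better, and a finite basis of harmonic sums gives the exact answer from sufficiently many moments, 2000 having been computed in~\cite{s4}. When only a few moments are known, as is likely at first at five loops, (\ref{Fn}) and (\ref{range}) give a central value and an uncertainty without any choice of trial functions.

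\end{document}
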